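# The equivariant index on toric Sasaki manifolds by Mayer–Vietoris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hekmati and Orseli expressed the equivariant index of the twisted horizontal Dolbeault operator on a compact toric Sasaki manifold as a sum over closed Reeb orbits. In the untwisted case they deduced a lattice point formula. We give short proofs of both theorems. Weight by weight, the index is a Dolbeault Euler characteristic of the Kähler cone, and we compute it by counting Laurent monomials in charts and applying Mayer–Vietoris. The proofs use no K-theory, no index or fixed point theorem, and no polytope decomposition theorem.

## 1. Introduction

### Setting

Let $(M^{2n+1},\alpha,J)$ be a compact connected toric Sasaki manifold. Thus a torus $G$ of dimension $n+1$ acts effectively, preserving the contact form $\alpha$ and the complex structure $J$ on $H=\ker\alpha$. The Reeb field is generated by some $R\in\mathfrak g$, which need not be rational. Our sign conventions are $d\alpha(u,Ju)>0$ for $0\ne u\in H$, and $(t\cdot s)(x)=t\,s(t^{-1}x)$ for sections $s$ of equivariant bundles.

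Let $\phi:M\to\mathfrak g^*$ be the moment map, $\langle\phi,v\rangle=\alpha(v)$. Put $P=\phi(M)$, and let $C=\mathbb R_{\ge0}P$ be the moment cone. A *normal* means a primitive inward facet normal of $C$ in the lattice $\mathbb Z_G=\ker\exp$. The theorems are stated in terms of the following standard description of the action.

* **(T1)** $P=C\cap\{\langle\cdot,R\rangle=1\}$ is a simple $n$-polytope, and the fibres of $\phi$ are the $G$-orbits.
* **(T2)** Over the relative interior $F^\circ$ of a face $F$ of $P$, the stabiliser is the subtorus $G_F$ generated by the normals vanishing on $F$. In particular the vertices $x_L$ of $P$, equivalently the edges of $C$, correspond to closed Reeb orbits $L=\phi^{-1}(x_L)$. We write $G_L$ for their stabilisers.
* **(T3)** The normals $v_1^L,\dots,v_n^L$ at $x_L$ extend to a basis $v_0^L,\dots,v_n^L$ of $\mathbb Z_G$. If $\mu_L,w_L^1,\dots,w_L^n$ is the dual basis, then $G_L$ acts on $H_p$, for $p\in L$, with weights $w_L^1,\dots,w_L^n$.

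These facts concern only the contact action. They are read off from the presentation of $M$ as a reduction of a sphere, due to Boyer–Galicki [BG, 4.17 and 5.1] and Lerman [L]. In that presentation each normal $v$ rotates one coordinate $z$, and $\langle\phi,v\rangle$ is a positive multiple of $|z|^2$.

The basis dual to $R,v_1^L,\dots,v_n^L$ is $x_L,\eta_L^1,\dots,\eta_L^n$, where the $\eta_L^i$ point along the edges of $P$ leaving $x_L$. A vector $\epsilon\in\mathfrak g$ is *polarizing* if all $\langle\eta_L^i,\epsilon\rangle$ are nonzero. We then put
$$s_L^i=\operatorname{sign}\langle\eta_L^i,\epsilon\rangle,\qquad W_L=\{i:s_L^i=+\}.$$
This is the sign rule of [HO], where $\langle\eta^i_L,\epsilon\rangle$ is written $w_L^i(\epsilon_L^\perp)$. For a weight $w\neq0$ set
$$\Big(\frac1{1-t^{-w}}\Big)^-=\sum_{k\ge0}t^{-kw},\qquad \Big(\frac1{1-t^{-w}}\Big)^+=-\sum_{k\ge1}t^{kw},\qquad \delta(1-t^w)=\sum_{k\in\mathbb Z}t^{kw}.$$
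We abbreviate these series to $A^-(w)$, $A^+(w)$ and $\delta(w)$. They satisfy
$$A^-(w)-\delta(w)=A^+(w).\tag{1}$$

Let $E\to M$ be a $G$-equivariant transversally holomorphic vector bundle. We use only that its horizontal Dolbeault operator $\bar\partial_H^E$ on
$$\Omega^\bullet=\Gamma\big(M,\Lambda^\bullet(H^{0,1})^*\otimes E\big)$$
satisfies the Leibniz rule, has square zero, and commutes with $G$. Choose invariant metrics and put $D=\bar\partial_H^E+(\bar\partial_H^E)^*$. With a subscript $\mu$ denoting the subspace of weight $\mu$, the index is
$$\operatorname{ind}(\bar\partial_H^E)=\sum_{\mu\in\mathbb Z_G^*}\sum_q(-1)^q\dim(\ker D\cap\Omega^q_\mu)\;t^\mu .$$

Finally, fix $p\in L$ and write $G=S^1\times G_L$, where $v_0^L$ generates the circle. Let $E_L$ be the $G_L$-module $E_p$, made into a $G$-module by letting the circle act trivially. Denote its character by $\chi_{E|_L}$.

### The theorems

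**Theorem 1** ([HO, Theorem 1.1]). *For every such $E$ and every polarizing vector,*
$$\operatorname{ind}(\bar\partial_H^E)=\sum_L\chi_{E|_L}(t)\,\prod_{i=1}^n\Big(\frac1{1-t^{-w_L^i}}\Big)^{s_L^i}\,\delta(1-t^{\mu_L}),$$
*where $L$ runs over the closed Reeb orbits corresponding to the edges of $C$.*

**Theorem 2** ([HO, Theorem 1.2]). *For the untwisted operator,*
$$\operatorname{ind}(\bar\partial_H)=(-1)^n\sum_{\mu\in C^\circ\cap\mathbb Z_G^*}t^\mu+\sum_{\mu\in(-C)\cap\mathbb Z_G^*}t^\mu .$$

Since $\mu_L,w_L^1,\dots,w_L^n$ is a basis, the products are well-defined series with bounded coefficients. We prove the identities coefficient by coefficient, so they also hold as identities of distributions on $G$.

### Previous proofs and what is new

The only earlier proof I know in this generality is that of Hekmati and Orseli [HO]. It rests on Atiyah's K-theory of transversally elliptic symbols [A]. It uses the splitting of the K-group by stabiliser dimension, the Thom isomorphism, excision, multiplicativity, and Atiyah's computation of the index of the pushed symbol on $\mathbb C^n$. For Theorem 2 they also use the Lawrence–Varchenko decomposition, prove a dual version by wall-crossing, and extend both versions to cones. In dimension five, Festuccia, Qiu, Winding and Zabzine [FQWZ, Appendix C] had computed the index of $\bar\partial_H$ by localising the symbol. Paradan and Vergne [PV] give a general localisation theorem, also built on Atiyah's theory.

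What is new here is the proof. It replaces that machinery by two lemmas of basic complex geometry and an inclusion–exclusion. The local contributions are obtained by listing monomials, and the polarization comes from identity (1). Theorem 2 then follows from one linear inequality. Irregular Reeb fields and bundles of higher rank need no separate treatment.

The ingredients have precedents.

* The comparison of cohomology on $M$ and on its cone is used for Sasaki–Einstein 5-manifolds in [EST] and [S].
* Enlarging a linearising chart by the complexified action appears in [IK] and, with bundles, in [Wu]. Wu also derives fixed point formulas by filtering a complex manifold.
* Computing cohomology weight by weight in charts is classical for toric varieties; see [Kl] and [Hü].
* Choosing the polarizing vector to suit a given point is a device from [KSW], also used in [HO].

### Results quoted

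Besides (T1)–(T3), we use four textbook facts.

* **Hodge decomposition** [We, Ch. IV]. A formally self-adjoint elliptic differential operator $\Delta$ on a closed manifold has finite-dimensional kernel, and the smooth sections split as $\ker\Delta\oplus\operatorname{im}\Delta$.
* **Koszul–Malgrange** [Ko, Ch. I, §3]. On a smooth complex vector bundle over a complex manifold, a $\bar\partial$-operator satisfying the Leibniz rule and $\bar\partial^2=0$ comes from a unique holomorphic structure.
* **Bochner linearisation** (see [IK, §3]). A compact torus acting by biholomorphisms is linear in suitable holomorphic coordinates near a fixed point. Such coordinates are obtained by averaging a chart.
* **Dolbeault lemma** [Hö, Cor. 4.2.6]. $H^{0,q}(\mathbb C^a\times(\mathbb C^*)^b)=0$ for $q>0$.

The operator $s\mapsto\int_G t^{-\mu}\,(t\cdot s)\,dt$ projects onto weight $\mu$ and commutes with invariant differential operators. Hence the decompositions and vanishing statements above pass to weight spaces.

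## 2. Passing to the cone

Let $X=M\times\mathbb R$, with coordinate $r$ on $\mathbb R$, and extend $J$ by $J\partial_r=R$. Since $M$ is Sasaki, $X$ is a complex manifold with Kähler form $d(e^r\alpha)$. We have
$$T^{0,1}X=H^{0,1}\oplus\mathbb C\,(\partial_r+\sqrt{-1}R).$$

Pull $E$ back to $X$. Put $\zeta=\bar\partial r$ and $T=\sqrt{-1}\,\mathcal L_R$, where the Lie derivative on $E$-valued forms is defined by the $G$-action. Every $E$-valued $(0,q)$-form on $X$ is uniquely $a+\zeta\wedge b$, with $a(r)\in\Omega^q$ and $b(r)\in\Omega^{q-1}$. Define
$$\bar\partial(a+\zeta\wedge b)=\bar\partial_H^Ea+\zeta\wedge\big((\partial_r+T)a-\bar\partial_H^Eb\big).\tag{2}$$
On scalar forms this is the Dolbeault operator of $X$, by Cartan's formula. In general it satisfies the Leibniz rule, and its square is zero because $T$ commutes with $\bar\partial_H^E$. By Koszul–Malgrange, $E\to X$ is a $G$-equivariant holomorphic bundle.

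For a $G$-invariant open set $U\subset X$, let $H^q(U)_\mu$ be the cohomology of $(\Omega^{0,\bullet}(U,E)_\mu,\bar\partial)$. If all these spaces are finite-dimensional, define
$$e(U)=\sum_\mu\sum_q(-1)^q\dim H^q(U)_\mu\;t^\mu .$$

**Lemma 1.** $\operatorname{ind}(\bar\partial_H^E)=e(X)$.

*Proof.* Fix $\mu$. The operator $T$ is formally self-adjoint and acts on $\Omega_\mu$ as a real constant $c$. Consider the $G$-invariant, formally self-adjoint operator
$$\Delta=D^2+(T-c)^2 .$$
Its principal symbol at $\xi$ is $|\xi_H^{0,1}|^2+\xi(R)^2$, so it is elliptic. On $\Omega_\mu$ it equals $D^2$. The Hodge decomposition therefore gives $\Omega_\mu=(\ker D)_\mu\oplus D^2\Omega_\mu$. As usual, it follows that
$$\ker D\cap\Omega_\mu^q\cong H^q(\Omega_\mu,\bar\partial_H^E).$$

On forms of weight $\mu$ on $X$, conjugation by $e^{cr}$ removes $T$ from (2). Call the resulting differential $d_0$. The operator $K(a+\zeta\wedge b)=\int_0^r b(\rho)\,d\rho$ satisfies
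$$(d_0K+Kd_0)(a+\zeta\wedge b)=a+\zeta\wedge b-a(0).$$
So the inclusion of $\Omega_\mu$ as the forms $a$ independent of $r$ is a homotopy equivalence. Thus $H^q(\Omega_\mu,\bar\partial^E_H)\cong H^q(X)_\mu$. ∎

## 3. Charts

For $v\in\mathfrak g$, the vector field $Jv$ on $X$ is invariant under translation in $r$. It is therefore complete, since $M$ is compact. The corresponding field on the total space of $E$ is fibrewise linear, so it is complete too. The fields $v$ and $Jv$, for $v\in\mathfrak g$, are holomorphic and all commute. They thus integrate to a holomorphic action of $G_{\mathbb C}\cong(\mathbb C^*)^{n+1}$ on $E\to X$.

For a face $F$ of $P$, including $P$ itself, put $O_F=\phi^{-1}(F^\circ)\times\mathbb R$. We claim that *$O_F$ is a single $G_{\mathbb C}$-orbit.*

By (T2), $O_F$ is the set of points with $G$-stabiliser $G_F$, so it is a $G_{\mathbb C}$-invariant submanifold. The torus $G/G_F$, of dimension $m=\dim F+1$, acts freely on it with quotient $F^\circ\times\mathbb R$. Hence $O_F$ is connected of dimension $2m$. The $G$-orbits are isotropic for $d(e^r\alpha)$, since $G$ is abelian and preserves $e^r\alpha$, so they are totally real. Every $G_{\mathbb C}$-orbit in $O_F$ therefore has dimension $2m$ and is open in $O_F$. Connectedness proves the claim.

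Put $U_L=\bigcup_{F\ni x_L}O_F$. These open sets cover $X$.

**Lemma 2.** *There is a biholomorphism $U_L\cong\mathbb C^*\times\mathbb C^n$ under which*
$$t\cdot(z_0,z_1,\dots,z_n)=(t^{\mu_L}z_0,\;t^{w_L^1}z_1,\dots,t^{w_L^n}z_n),$$
*and, for $i\geq1$, $z_i=0$ exactly where $\langle\phi,v_i^L\rangle=0$. Moreover $E|_{U_L}\cong U_L\times E_L$ as equivariant holomorphic bundles.*

*Proof.* We construct the chart and the trivialisation together. Identify $G_{\mathbb C}$ with $\mathbb C^*\times(\mathbb C^*)^n$ by $\mu_L,w_L^1,\dots,w_L^n$, so that $G_L=1\times(S^1)^n$. Regard $p\in L$ as a point of $M\times\{0\}$. Let $Y\to X$ be the frame bundle whose fibre at $x$ consists of the linear isomorphisms $y:E_L\to E_x$. The group $G_{\mathbb C}$ acts on $Y$ by $y\mapsto gyg^{-1}$, and $G_L$ fixes the identity map $y_0:E_L\to E_p$.

By complete reducibility, the $G_L$-module $H_p\cong\mathbb C^n$ lifts to a submodule of $T_{y_0}Y$. Bochner linearisation at $y_0$ then gives a polydisc $B\subset\mathbb C^n$ about $0$ and a $G_L$-equivariant holomorphic map $\sigma:B\to Y$ with $\sigma(0)=y_0$, whose projection to $X$ has derivative $H_p\hookrightarrow T_pX$ at $0$.

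For $z\in B$, the set $\{g\in(\mathbb C^*)^n:gz\in B\}$ is a connected open neighbourhood of $(S^1)^n$. By the identity theorem, $\sigma(gz)=g\sigma(z)$ throughout this set. The same formula therefore extends $\sigma$ unambiguously to a holomorphic map on $\mathbb C^n$. We obtain a $G_{\mathbb C}$-equivariant holomorphic map
$$\Psi:\mathbb C^*\times\mathbb C^n\to Y,\qquad \Psi(z_0,z)=(z_0,1,\dots,1)\cdot\sigma(z).$$
Let $\psi$ be its projection to $X$.

We show that $\psi$ is an open embedding. The first circle factor acts simply transitively on $L$, and along $L$ its generator $v_0^L$ is a nonzero constant multiple of $R$. Since $JR=-\partial_r$, the map $\psi$ sends $\mathbb C^*\times0$ diffeomorphically onto $L\times\mathbb R$. As $H_p$ is complementary to $T_p(L\times\mathbb R)$, the map $\psi$ is a local biholomorphism at $(1,0)$. Every orbit in $\mathbb C^*\times\mathbb C^n$ comes arbitrarily close to $(1,0)$, so by equivariance $\psi$ is a local biholomorphism everywhere.

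If $\psi(z_0,z)=\psi(z_0',z')$, then equivariance gives $\psi(z_0,\tau z)=\psi(z_0',\tau z')$ for all $\tau>0$. Letting $\tau\to0$ gives $z_0=z_0'$. Injectivity near $(z_0,0)$ then gives $z=z'$.

It remains to identify the image. The faces through $x_L$ are
$$F_I=\{x\in P:\langle x,v_i^L\rangle=0\text{ for all }i\in I\},\qquad I\subset\{1,\dots,n\}.$$
The $G_{\mathbb C}$-orbit $\{z_i=0\iff i\in I\}$ has $G$-stabiliser $G_{F_I}$. Being injective and equivariant, $\psi$ maps it onto the orbit $O_{F_I}$. So the image of $\psi$ is $U_L$, and the coordinates vanish as stated. Finally, $(z_0,z,u)\mapsto\Psi(z_0,z)u$, for $u\in E_L$, is the required trivialisation. ∎

## 4. Proof of Theorem 1

**Counting monomials.** For $S\subset\{1,\dots,n\}$, let $U_{L,S}\subset U_L$ be the set where $z_i\ne0$ for all $i\in S$. By Lemma 2 and the Dolbeault lemma, $E$ has no higher cohomology on $U_{L,S}$. Its holomorphic sections are Laurent series in the monomials $z_0^{k_0}\cdots z_n^{k_n}u$ with $u\in E_L$. Here $k_i$ is an arbitrary integer for $i\in S\cup\{0\}$, and $k_i\ge0$ otherwise. If $u$ has weight $\lambda$, this monomial has weight $\lambda-k_0\mu_L-\sum_{i\geq1} k_iw_L^i$. Hence the weight spaces are finite-dimensional, and
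$$e(U_{L,S})=\chi_{E|_L}\,\delta(\mu_L)\prod_{i\in S}\delta(w_L^i)\prod_{i\notin S}A^-(w_L^i).\tag{3}$$

**Additivity.** For invariant open sets $U$ and $V$, an invariant partition of unity gives the Mayer–Vietoris sequence in each weight. So if $e$ is defined on $U$, $V$ and $U\cap V$, then it is defined on $U\cup V$, and
$$e(U\cup V)=e(U)+e(V)-e(U\cap V).$$
By induction, inclusion–exclusion holds for any finite family of invariant open sets such that $e$ is defined on its members and all their intersections.

**Adding the charts in order.** List the orbits as $L_1,\dots,L_N$ so that the heights $\langle x_{L_j},\epsilon\rangle$ are non-increasing. Put $X_0=\emptyset$ and $X_j=U_{L_1}\cup\dots\cup U_{L_j}$. For $L=L_j$ we claim that
$$U_L\cap X_{j-1}=\bigcup_{i\in W_L}U_{L,\{i\}}.\tag{4}$$
Indeed, a point $z\in O_F\subset U_L$ lies in $X_{j-1}$ exactly when $F$ contains a vertex listed before $x_L$. The edges of $F$ at $x_L$ have the directions $\eta_L^i$ for which $z_i\ne0$. If one of these has $i\in W_L$, its other endpoint is higher than $x_L$ and so comes earlier. If none does, then $x_L$ is the unique highest point of $F$, and all other vertices of $F$ come later. This proves (4).

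By (3), (4) and additivity, each $e(X_j)$ is defined, and
$$\begin{aligned}
e(X_j)-e(X_{j-1})&=e(U_L)-e(U_L\cap X_{j-1})\\
&=\sum_{S\subset W_L}(-1)^{|S|}\,e(U_{L,S})\\
&=\chi_{E|_L}\,\delta(\mu_L)\prod_{i\in W_L}\big(A^-(w_L^i)-\delta(w_L^i)\big)\prod_{i\notin W_L}A^-(w_L^i).
\end{aligned}$$
By (1), this is the term of $L$ in Theorem 1. The sum over $j$ is $e(X)$, which is the index by Lemma 1. ∎

## 5. Proof of Theorem 2

Fix $\mu\in\mathbb Z_G^*$ and apply Theorem 1 to the trivial line bundle. The coordinate of $\mu$ along $w_L^i$ is $\langle\mu,v_i^L\rangle$. So the coefficient of $t^\mu$ in the term of $L$ is $(-1)^{|W_L|}$ if
$$W_L=\{i\geq1:\langle\mu,v_i^L\rangle>0\},\tag{5}$$
and is zero otherwise. The index does not depend on $\epsilon$, so we may choose $\epsilon$ after $\mu$.

If $\mu\in-C$, then (5) says $W_L=\emptyset$. This holds at the highest vertex and at no other, so the coefficient is $1$.

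If $\mu\in C^\circ$, then (5) says $W_L=\{1,\dots,n\}$. This holds at the lowest vertex and at no other, so the coefficient is $(-1)^n$.

Otherwise there are normals $v,v'$ with $\langle\mu,v\rangle>0\ge\langle\mu,v'\rangle$. Put $\nu=\mu-y$, with $y\in C^\circ$ so small that all positive pairings of $\mu$ with normals remain positive for $\nu$. All the other pairings become negative. Expand $\nu$ in the basis $x_L,\eta_L^1,\dots,\eta_L^n$. If (5) holds at $L$, then
$$\langle\nu,\epsilon\rangle-\langle\nu,R\rangle\langle x_L,\epsilon\rangle=\sum_{i=1}^n\langle\nu,v_i^L\rangle\langle\eta_L^i,\epsilon\rangle>0,\tag{6}$$
because the two factors in each summand have the same sign.

Now take $\epsilon=v'$ if $\langle\nu,R\rangle\ge0$, and $\epsilon=-v$ otherwise. Normals are nonnegative on $P$, so the left side of (6) is then negative for every $L$. It stays negative after a small perturbation that makes $\epsilon$ polarizing. For this choice no $L$ satisfies (5), and the coefficient is $0$. ∎
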